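\documentclass[12pt]{amsart}

\usepackage{amssymb,latexsym}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\re}{\textup{Re}}

\begin{document}

\baselineskip=17pt

\title{A short proof of the bias in Mertens' product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Under the Riemann hypothesis, Lamzouri proved that the inequality $\prod_{p\leq x}(1-1/p)^{-1}>e^{\gamma}\log x$ holds on a set of positive lower logarithmic density and fails on another. If moreover the positive ordinates of the zeros of $\zeta(s)$ are linearly independent, he showed that it holds with logarithmic density $0.99999973\ldots$. We give a short proof of both results, which needs no truncated explicit formula and no large value estimate for sums over zeros. Both signs are read off from the interval $1<x<2$, where there are no primes, and are carried to infinity by almost periodicity.
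\end{abstract}

\maketitle

\section{Introduction}

The third of Mertens' theorems of 1874 says that the two sides of the inequality
\begin{equation}\label{ineq}
\prod_{p\leq x}\left(1-\frac1p\right)^{-1}> e^{\gamma}\log x
\end{equation}
are asymptotically equal as $x\to\infty$. Here $\gamma$ denotes Euler's constant. Rosser and Schoenfeld \cite{RoSc} verified \eqref{ineq} up to $10^8$, but the work of Robin \cite{Ro} and of Diamond and Pintz \cite{DP} shows that it fails for arbitrarily large $x$. Lamzouri \cite{La} determined how often it holds. Write $\mathcal{M}$ for the set of $x\geq 2$ satisfying \eqref{ineq}. Its lower and upper logarithmic densities $\underline{\delta}(\mathcal{M})$ and $\overline{\delta}(\mathcal{M})$ are the lower and upper limits of
$$
\frac1Y\,\text{meas}\left\{0\leq y\leq Y: e^y\in\mathcal{M}\right\}
$$
as $Y\to\infty$, and $\delta(\mathcal{M})$ is their common value when they agree. His first result needs only the Riemann hypothesis RH.

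\begin{thm}[Lamzouri]\label{Positive}
Under RH we have $0<\underline{\delta}(\mathcal{M})\leq\overline{\delta}(\mathcal{M})<1$.
\end{thm}

Let $0<\gamma_1\leq\gamma_2\leq\cdots$ be the positive ordinates of the zeros of $\zeta(s)$, listed with multiplicity. The Linear Independence hypothesis LI states that they satisfy no non-trivial linear relation over $\mathbb{Q}$.

\begin{thm}[Lamzouri]\label{Bias}
Under RH and LI the density $\delta(\mathcal{M})$ exists and equals $0.99999973\ldots$.
\end{thm}

The proof in \cite{La} begins with a truncated explicit formula for $\sum_{m\leq x}\Lambda(m)m^{-\alpha}$, which is obtained from Perron's formula uniformly in $\alpha>1$ and then integrated over $\alpha$. It then calls on two outside results. Theorem \ref{Positive} is deduced from the large value estimates of Rubinstein and Sarnak \cite[Section 2.2]{RuSa}, which rest on Littlewood's method. Theorem \ref{Bias} is deduced from the limiting distribution theorems of Akbary, Ng and Shahabi \cite{ANS}. Lay \cite{Lay} and Hathi and Lee \cite{HL} follow this route for Mertens' other theorems and for number fields, and Bhattacharya, Martin and Simpson \cite{BMS} build on the same explicit formula. One could instead start from the truncated formula for $\psi(x)$ and use partial summation, as in \cite{DP, Zh}. This moves the contour integral into a citation, and still leaves the work done by the two outside results.

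In this paper we prove both theorems without any of these three ingredients. We let the sum over the zeros converge in the mean, uniformly over all intervals of length one in the variable $\log x$. In this form the explicit formula is just Hadamard's product for $\zeta(s)$, read as an identity between Laplace transforms. It is exact, so it remains valid for $1<x<2$, where the sum over prime powers is empty and both signs can be seen by inspection. Since the convergence is uniform, whatever happens on this interval recurs with bounded gaps, and this gives Theorem \ref{Positive}. The same convergence reduces Theorem \ref{Bias} to finitely many zeros.

The individual devices have a history. Lemma \ref{Mean} is a form of Cram\'er's mean square estimate (see \cite[Theorem 13.5]{MV}), and almost periodicity of prime number error terms in this sense, which is Stepanov's, was studied by Kaczorowski and Ramar\'e \cite{KR}. The use of almost periodicity to propagate the behaviour of a sum over zeros at small $x$ comes from Kaczorowski's work on prime races \cite{Ka} (see also \cite{KW}), and the singularity at $x=1$ already underlies Littlewood's method. The identity in Lemma \ref{Exact} is classical. Its Mellin transform appears in \cite{Lay}, and Mu\~noz and P\'erez-Marco \cite{MP} derive general explicit formulas from Hadamard products. Our partial summation is close to those of \cite{DP, Lay}, and the random model of Section 4 is that of \cite{RuSa, La}. Our contribution is to arrange these devices so that one convergence statement does all the work.

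\begin{rem}
We use only textbook facts: Mertens' theorems, the prime number theorem, Hadamard's product, the bound $O(\log T)$ for the number of ordinates in $[T-1,T+1]$ when $T\geq 2$ (for all of these see \cite{MV}), uniqueness of the Laplace transform, and the Kronecker--Weyl theorem. As in \cite{La}, the decimal value of the probability \eqref{Number} is quoted from \cite{RuSa}. We do not recover the unconditional formula \cite[Proposition 2.1]{La}, which the theorems do not require.
\end{rem}

\section{An explicit formula in the mean and the source of the bias}

We assume RH from now on. Following \cite{La}, we normalize the remainder by
$$
E_M(e^y):=y\,e^{y/2}D(y),\quad\text{where}\quad D(y):=-\sum_{p\leq e^y}\log\left(1-\frac1p\right)-\log y-\gamma.
$$
Thus $x\geq 2$ lies in $\mathcal{M}$ exactly when $E_M(x)>0$. Put $\gamma_{-n}=-\gamma_n$, and define
$$
S_N(y):=\sum_{0<|n|\leq N}\frac{e^{i\gamma_ny}}{\frac12-i\gamma_n}=2\,\re\sum_{n=1}^N\frac{e^{i\gamma_ny}}{\frac12-i\gamma_n},
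\qquad
\|f\|:=\sup_{u\geq 0}\int_u^{u+1}|f(y)|\,dy.
$$
Splitting the range of integration into intervals of length one, we see that
\begin{equation}\label{Tail}
\int_y^{\infty}|f(t)|e^{-t/2}\,dt\ll e^{-y/2}\|f\|\qquad(y\geq 0).
\end{equation}
Both theorems will follow from the next proposition.

\begin{pro}\label{Main}
Assume RH. There is a function $S:(0,\infty)\to\mathbb{R}$ with the following properties.
\begin{enumerate}[\upshape (i)]
\item $\|S-S_N\|\to 0$ as $N\to\infty$.
\item For $0<y<\log 2$ we have
$$
S(y)=e^{y/2}\left(\gamma-y-\sum_{k=1}^{\infty}\frac{e^{-(2k+1)y}}{2k+1}\right).
$$
\item $E_M(e^y)=1+S(y)+o(1)$ as $y\to\infty$.
\end{enumerate}
\end{pro}

The bias is caused by the term $1$ in (iii), which comes from the squares of primes, as in \cite{La}. The sign of our sum over zeros agrees with the correction to \cite[Corollary 2.2]{La} recorded in \cite{BMS}. We need two lemmas.

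\begin{lem}\label{Mean}
There is a real function $S$ with $\|S\|<\infty$ and $\|S-S_N\|\to 0$.
\end{lem}

\begin{proof}
The Fej\'er kernel $K(y)=(2\sin(y/2)/y)^2$ is non-negative, exceeds $1/2$ on $[0,1]$, and satisfies $\int_{\mathbb{R}}K(y)e^{ity}\,dy=2\pi\max(0,1-|t|)$. Let $P=S_{N'}-S_N$ with $N'>N$. Applying the Cauchy--Schwarz inequality and expanding the square, we get, uniformly in $u$,
\begin{align*}
\left(\int_u^{u+1}|P(y)|\,dy\right)^2&\leq 2\int_{\mathbb{R}}|P(u+y)|^2K(y)\,dy\\
&\ll\sum_{\substack{|m|,|n|>N\\ |\gamma_m-\gamma_n|\leq 1}}\frac{1}{|\gamma_m\gamma_n|}\ll\sum_{n>N}\frac{\log\gamma_n}{\gamma_n^2}.
\end{align*}
The last step uses $2/|\gamma_m\gamma_n|\leq\gamma_m^{-2}+\gamma_n^{-2}$ and the bound for the number of ordinates in $[T-1,T+1]$. By the same bound, the last sum is the tail of a convergent series. Hence $S_N$ converges in $L^1$ on every bounded interval to some function $S$. Letting $N'\to\infty$ gives $\|S-S_N\|\to 0$, and $\|S\|<\infty$ because each $S_N$ is bounded.
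\end{proof}

\begin{lem}\label{Exact}
For almost every $y>0$ we have
\begin{equation}\label{Formula}
\sum_{m\leq e^y}\frac{\Lambda(m)}{m}-y+\gamma=e^{-y/2}S(y)+\sum_{k=1}^{\infty}\frac{e^{-(2k+1)y}}{2k+1}.
\end{equation}
\end{lem}

\begin{proof}
The function $s\zeta(1+s)=1+\gamma s+\cdots$ is entire of order one. Its zeros $w$ are the numbers $-\frac12+i\gamma_n$ with $n\neq 0$ and $-(2k+1)$ with $k\geq 1$. Its Hadamard product is therefore $e^{\gamma s}\prod_w(1-s/w)e^{s/w}$. Taking the logarithmic derivative and dividing by $-s$, we find for $s>0$ that
$$
-\frac1s\,\frac{\zeta'}{\zeta}(1+s)-\frac1{s^2}+\frac{\gamma}{s}=\sum_w\frac{1}{(-w)(s-w)}=\sum_w\int_0^{\infty}\frac{e^{wy}}{-w}\,e^{-sy}\,dy.
$$
The first expression is the Laplace transform of the left side of \eqref{Formula}. The last is the Laplace transform of the right side. Indeed, we may sum under the integral sign by Lemma \ref{Mean} and \eqref{Tail} for the non-real $w$, and by positivity for the real $w$. Two functions whose Laplace transforms converge absolutely and agree for all $s>0$ are equal almost everywhere (see \cite[Chapter II]{Wi}), so \eqref{Formula} follows.
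\end{proof}

\begin{proof}[Proof of Proposition \ref{Main}]
Alter $S$ on a null set so that \eqref{Formula} holds for every $y>0$. Then (i) is Lemma \ref{Mean}, and (ii) is \eqref{Formula} with an empty sum over $m$.

To prove (iii), write $x=e^y$ and let
$$
R(y):=\sum_{p\leq x}\frac{\log p}{p-1}-y+\gamma.
$$
This exceeds the left side of \eqref{Formula} by the sum of $p^{-k}\log p$ over the pairs $(p,k)$ with $p\leq x<p^k$. By the prime number theorem, the terms with $k=2$ contribute
$$
\sum_{\sqrt{x}<p\leq x}\frac{\log p}{p^2}\sim\frac{1}{\sqrt{x}}.
$$
The remaining terms contribute at most $x^{-3/5}\sum_p\sum_{k\geq 3}p^{-2k/5}\log p\ll x^{-3/5}$. Hence
\begin{equation}\label{Squares}
e^{y/2}R(y)=1+S(y)+o(1).
\end{equation}

Now $R(t)$ jumps by $(\log p)/(p-1)$ at $t=\log p$ and has derivative $-1$ elsewhere, while $-\log(1-1/p)=1/(p-1)+O(p^{-2})$. So for $v>y\geq 1$ we have
\begin{align*}
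D(v)-D(y)&=\int_{(y,v]}\frac{dR(t)}{t}+O(e^{-y})\\
&=\frac{R(v)}{v}-\frac{R(y)}{y}+\int_y^v\frac{R(t)}{t^2}\,dt+O(e^{-y}).
\end{align*}
By \eqref{Squares} and \eqref{Tail}, the last integral is $O(y^{-2}e^{-y/2})$ uniformly in $v$. Mertens' theorems give $D(v)\to 0$ and $R(v)=O(1)$ as $v\to\infty$. Therefore
$$
D(y)=\frac{R(y)}{y}+O\left(\frac{e^{-y/2}}{y^2}\right).
$$
Multiplying by $ye^{y/2}$ and using \eqref{Squares}, we obtain (iii).
\end{proof}

\section{Proof of Theorem \ref{Positive}}

We first show that the shape of $S$ on $(0,1)$ recurs with bounded gaps. This is the usual compactness argument for almost periods.

\begin{lem}\label{Recur}
For each $\eta>0$ there is an $L$ such that, among any $L+1$ consecutive non-negative integers, some $h$ satisfies
\begin{equation}\label{Period}
\int_0^1|S(h+y)-S(y)|\,dy<\eta.
\end{equation}
\end{lem}

\begin{proof}
Fix $N$ with $\|S-S_N\|<\eta/3$, and let $\epsilon>0$. The points $z(m)=(e^{i\gamma_1m},\dots,e^{i\gamma_Nm})$, for integers $m\geq 0$, lie in a compact torus. So there is an $L$ such that each of them is within $\epsilon$ of one of $z(0),\dots,z(L)$. Given $m\geq L$, choose $0\leq j\leq L$ with $|z(m)-z(j)|<\epsilon$, and put $h=m-j$. Then $m-L\leq h\leq m$, and $|e^{i\gamma_nh}-1|<\epsilon$ for $1\leq n\leq N$. If $\epsilon$ was chosen small enough in terms of $N$ and $\eta$, this gives $|S_N(h+y)-S_N(y)|<\eta/3$ for all $y$. The triangle inequality now yields \eqref{Period}.
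\end{proof}

\begin{proof}[Proof of Theorem \ref{Positive}]
By Proposition \ref{Main}(ii), $S$ is continuous on $(0,\log 2)$. It tends to $-\infty$ as $y\to 0^+$, because $\sum_k 1/(2k+1)$ diverges. On the other hand, since $\gamma>1/2$, we have
$$
S(1/2)>-\frac13\sum_{k=1}^{\infty}e^{-k}>-\frac13.
$$
Hence $(0,\log 2)$ contains intervals $I_+$ and $I_-$, of a common length $\ell>0$, such that $\pm(1+S)>1/2$ on $I_{\pm}$.

Apply Lemma \ref{Recur} with $\eta=\ell/8$. If $h$ satisfies \eqref{Period}, then the set of $y\in(0,1)$ with $|S(h+y)-S(y)|\geq 1/4$ has measure at most $\ell/2$. So $\pm(1+S)>1/4$ on a subset of $h+I_{\pm}$ of measure at least $\ell/2$. Once $h$ is large, Proposition \ref{Main}(iii) gives $\pm E_M(e^y)>0$ on this subset. The intervals $(h,h+1)$ are disjoint, and such an $h$ occurs among any $L+1$ consecutive non-negative integers. We conclude that
$$
\underline{\delta}(\mathcal{M})\geq\frac{\ell}{2(L+1)}\qquad\text{and}\qquad 1-\overline{\delta}(\mathcal{M})\geq\frac{\ell}{2(L+1)},
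$$
which proves the theorem.
\end{proof}

\section{The distribution of $E_M(x)$ and proof of Theorem \ref{Bias}}

Let $X_1,X_2,\dots$ be independent random variables, each uniform on the unit circle, and put
$$
W_N:=2\,\re\sum_{n=1}^N\frac{X_n}{\sqrt{\frac14+\gamma_n^2}}.
$$
The summands are independent with mean zero, and $\sum_n\gamma_n^{-2}<\infty$. So $W_N$ converges in $L^2$ to a random variable $W$. Rubinstein and Sarnak \cite[Section 4]{RuSa} computed that
\begin{equation}\label{Number}
\pr(W<1)=0.99999973\ldots.
\end{equation}
They state this number as the density of the $x$ with $\pi(x)<\text{Li}(x)$, a race whose limiting distribution is that of $W-1$. Only the numerical value \eqref{Number} is used here.

\begin{pro}\label{Limit}
Assume RH and LI. For every bounded Lipschitz function $f:\mathbb{R}\to\mathbb{R}$ we have
$$
\lim_{Y\to\infty}\frac1Y\int_1^Yf\big(E_M(e^y)\big)\,dy=\ex f(1+W).
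$$
\end{pro}

\begin{proof}
Under LI, the Kronecker--Weyl theorem says that the curve $y\mapsto(e^{i\gamma_1y},\dots,e^{i\gamma_Ny})$ is equidistributed in the $N$-dimensional torus. The law of each $X_n$ is invariant under rotation, so
$$
\lim_{Y\to\infty}\frac1Y\int_1^Yf\big(1+S_N(y)\big)\,dy=\ex f(1+W_N).
$$
If $C$ is a Lipschitz constant for $f$, then Proposition \ref{Main}(iii) gives
$$
\limsup_{Y\to\infty}\left|\frac1Y\int_1^Yf\big(E_M(e^y)\big)\,dy-\ex f(1+W)\right|\leq C\|S-S_N\|+C\,\ex|W-W_N|.
$$
The right side tends to $0$ as $N\to\infty$, by Proposition \ref{Main}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Bias}]
Let $\epsilon>0$. Bound the indicator function of $(0,\infty)$ above and below by Lipschitz functions with values in $[0,1]$ that agree with it outside $(-\epsilon,\epsilon)$. Proposition \ref{Limit} then gives
$$
\pr(1+W>\epsilon)\leq\underline{\delta}(\mathcal{M})\leq\overline{\delta}(\mathcal{M})\leq\pr(1+W>-\epsilon).
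$$
The variable $W$ has no atoms, since $W_1$ has none and is independent of $W-W_1$. Letting $\epsilon\to 0$, we find that $\delta(\mathcal{M})$ exists and equals $\pr(W>-1)$. Finally, replacing each $X_n$ by $-X_n$ shows that $W$ and $-W$ have the same law. Hence $\delta(\mathcal{M})=\pr(W<1)$, and the theorem follows from \eqref{Number}.
\end{proof}

\end{document}
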